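\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\NBr}{N_{\mathrm{Br}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Counterexamples to the Hasse principle]
{Counterexamples to the Hasse principle for certain coflasque tori:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
La Bret\`eche and Browning found a two-term asymptotic formula for the
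number of varieties $(x^2-ay^2)(z^2-bt^2)(u^2-abw^2)=c$ that fail the
Hasse principle. We give a short proof of it, with the same constants and
error term, by averaging over the largest prime factor of each coefficient.
\end{abstract}

\maketitle

\section{Introduction}

How often does the Hasse principle fail in a family of varieties over
$\QQ$? This question has been studied for plane cubics by Bhargava
\cite{bh}, for Ch\^atelet surfaces by La Bret\`eche and Browning
\cite{chat}, and for norms from biquadratic fields by Rome \cite{rome}.

This article concerns the affine varieties $Y\subset\mathbb{A}^6_\QQ$ with
equation
\begin{equation}\label{eq:Y}
(x^2-ay^2)(z^2-bt^2)(u^2-abw^2)=c,
\end{equation}
where $a,b,c\in\QQ^*$. Colliot-Th\'el\`ene \cite{ct} showed that they are
torsors under coflasque tori and computed their Brauer--Manin obstruction.
They have points over every $\QQ_v$, because the Hilbert symbols
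$(a,c)_v$, $(b,c)_v$ and $(ab,c)_v$ cannot all equal $-1$
\cite[\S5]{ct}. So $Y$ fails the Hasse principle as soon as $Y(\QQ)$ is
empty.

Write $S(P)$ for the set of triples $(a,b,c)$ of non-zero squarefree
integers with $|a|,|b|\leq P$ and $1\leq c\leq P$, and put
$$
\NBr(P)=\#\{(a,b,c)\in S(P): Y(\QQ)=\emptyset\}.
$$
We give a new proof of the following theorem of La Bret\`eche and Browning
\cite[Thm.~1.1]{bb}. The letters $\ell,p,q,r$ always denote primes.

\begin{theorem}\label{main}
For $P\geq2$ we have
$$
\NBr(P)=\frac{\tau_1P^3}{\log P}-\frac{\tau_2P^3}{(\log P)^{3/2}}
+O\left(\frac{P^3}{(\log P)^2}\right),
$$
where
\begin{align*}
\tau_1&=\frac{45}{\pi^5}\prod_{\ell>2}\Big(1+\frac1{2\ell(\ell+1)}\Big)
+\frac{15}{\pi^5}\prod_{\ell>2}
\Big(1+\frac{(-1)^{(\ell-1)/2}}{2\ell(\ell+1)}\Big),\\
\tau_2&=\frac{153}{16\pi^{7/2}}\prod_\ell
\frac{(1-1/\ell)^{1/2}}{1+1/\ell}\Big(1+\frac3{2\ell}+\frac1{\ell^2}\Big).
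\end{align*}
\end{theorem}

Since $\#S(P)=4(6P/\pi^2)^3+O(P^{5/2})$, one deduces as in \cite{bb} that
almost all the varieties have a rational point.

\begin{cor}
For $P\geq2$, the number of $(a,b,c)\in S(P)$ with $Y(\QQ)\neq\emptyset$
is $864\pi^{-6}P^3+O(P^3/\log P)$.
\end{cor}

The proof in \cite{bb} follows Friedlander and Iwaniec \cite{fi}. The
local conditions at all primes dividing $abc$ are multiplied out into
Jacobi symbols. For the secondary term this gives a sum in sixteen
variables, which is then split according to their sizes and their classes
modulo $8$. Rome \cite{rome} uses the same method. Chan, Koymans and Rome
\cite{ckr} develop it in general for products of conics, and match its
main terms with the subordinate Brauer classes of Loughran, Rome and Sofos
\cite{lrs}.

We leave the product of local conditions unexpanded. The largest prime
factor of one coefficient is equidistributed, on average, among the square
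classes modulo the other two (Lemma~\ref{l:average}). After one use of
Hilbert reciprocity, three applications of this fact replace every local
factor by its mean value. What remains is a multiplicative function. Both
terms of Theorem~\ref{main} are handled at once, and one formula gives all
the Euler factors, including those at $2$. We use no lemma from \cite{bb}
or \cite{fi}. The only inputs are textbook results, which are recalled in
\S\S\ref{s:BM} and \ref{s:lemmas}.

The decomposition \eqref{eq:NBr} is taken from \cite{bb}. Treating the
Legendre symbols between prime factors as random signs is an established
idea, found in the work of Swinnerton-Dyer \cite{sd}, Kane \cite{kane} and
Smith \cite[\S6]{smith} on Selmer groups. Kane, in particular, sums over
one prime factor with the others held fixed. The point here is that three
primes suffice, and that they give a saving of any power of $\log P$. The
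part played below by the symbol $(a,b)$ agrees with the viewpoint of
\cite{ckr,lrs}.

\section{The Brauer--Manin obstruction}\label{s:BM}

We use the standard properties of the Hilbert symbol
\cite[Ch.~III]{serre}: bilinearity, non-degeneracy, the explicit formulae
and the product formula. For a place $v$ and $a,b,c\in\QQ_v^*$, define
$$
\phi_v(a,b,c)=
\begin{cases}
1,&\text{if $a$ or $b$ is a square in $\QQ_v$,}\\
(b,c)_v,&\text{if $ab$ is a square in $\QQ_v$,}\\
0,&\text{otherwise.}
\end{cases}
$$
The first two cases agree where they overlap. We have
$\phi_\infty(a,b,c)=1$ for $c>0$. If $ab$ is a square, then
$(a,b)_v=(b,b)_v=(b,-1)_v$. Hence in all cases
\begin{equation}\label{eq:twist}
(a,b)_v\,\phi_v(a,b,c)=\phi_v(a,b,-c).
\end{equation}

If $\ell$ is odd and $a,b,c$ have valuations
$\alpha,\beta,\gamma\in\{0,1\}$, the definition gives
\begin{equation}\label{eq:odd}
\phi_\ell(a,b,c)=
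\begin{cases}
\frac12\big(1+\leg b\ell\big),&\text{if $(\alpha,\beta)=(1,0)$,}\\[2pt]
\frac12\big(1+\leg a\ell\big),&\text{if $(\alpha,\beta)=(0,1)$,}\\[2pt]
(-1)^\gamma,&\text{if $\alpha=\beta=0$ and $\leg a\ell=\leg b\ell=-1$,}\\[2pt]
1,&\text{in the other cases with $\alpha=\beta=0$.}
\end{cases}
\end{equation}
In particular $\phi_\ell=1$ when all three arguments are units. For
$a,b,c\in\QQ^*$ we may therefore put
$$
\Phi(a,b,c)=\prod_v\phi_v(a,b,c)\in\{0,\pm1\}.
$$

The following criterion is \cite[Prop.~5.1]{ct}; compare also
\cite[Exercise~5]{cf}. It is quoted in \cite{bb}, but it has a short
direct proof, which we include.

\begin{lemma}\label{l:criterion}
We have $Y(\QQ)=\emptyset$ if and only if $\Phi(a,b,c)=-1$.
\end{lemma}

\begin{proof}
By the Hasse--Minkowski theorem, the non-zero values of $x^2-dy^2$ form
the group $\cN_d=\{n\in\QQ^*:(d,n)_v=1\text{ for all }v\}$. We also use
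\cite[Ch.~III, Thm.~4]{serre}. Given finitely many $d_i\in\QQ^*$ and signs
$\epsilon_{i,v}$, almost all equal to $1$, it states that the system
$(d_i,s)_v=\epsilon_{i,v}$ has a solution $s\in\QQ^*$ if and only if it is
soluble at each place separately and $\prod_v\epsilon_{i,v}=1$ for each
$i$.

A number $n$ lies in $\cN_a\cN_b$ exactly when some $s\in\QQ^*$ has
$(a,s)_v=1$ and $(b,s)_v=(b,n)_v$ for all $v$. The product conditions hold
automatically. If $(b,n)_v=1$, then $s=1$ is a local solution. If
$(b,n)_v=-1$, there is a local solution unless the characters
$(a,\cdot)_v$ and $(b,\cdot)_v$ coincide. So $n\in\cN_a\cN_b$ if and only
if $(b,n)_v=1$ at every place where $ab$ is a square.

It follows that $Y(\QQ)\neq\emptyset$ if and only if some $m\in\QQ^*$
has $(ab,m)_v=1$ everywhere and $(b,m)_v=(b,c)_v$ wherever $ab$ is a
square. Consider the values of $\epsilon_v=(b,m)_v$ that these conditions
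allow locally. If $ab$ is a square, the only one is $(b,c)_v$, attained at
$m=c$. If $a$ or $b$ is a square, the only one is $1$, attained at $m=1$.
Otherwise both signs occur, by non-degeneracy. Thus $\epsilon_v$ equals
$\phi_v(a,b,c)$ when this is non-zero, and is free when it vanishes. We
can arrange $\prod_v\epsilon_v=1$ exactly when $\Phi(a,b,c)\neq-1$.
\end{proof}

Since $\Phi(a,b,1)=|\Phi(a,b,c)|$, the lemma gives
\begin{equation}\label{eq:NBr}
\NBr(P)=\frac{N_1(P)-N_2(P)}2,\qquad\text{where}\quad
N_j(P)=\sum_{(a,b,c)\in S(P)}\Phi(a,b,c^{j-1}).
\end{equation}

\section{Technical lemmas}\label{s:lemmas}

We may assume that $P$ is large. Put
$$
L=\log P,\qquad V=\exp(\sqrt L).
$$
The letters $A,B,C$ denote arbitrary fixed positive numbers, on which
implied constants may depend. We write $\tau(n)$ for the divisor function,
$P^+(n)$ for the largest prime factor of $n$, with $P^+(\pm1)=1$, and $\EE$
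for the mean over a finite set. Four classical estimates are needed.

\begin{itemize}
\item[(i)] \emph{Siegel--Walfisz} \cite[Cor.~5.29]{ik}. If $\chi$ is a
non-principal character of modulus at most $(\log x)^C$ and
$I\subset[1,x]$ is an interval, then
$\sum_{p\in I}\chi(p)\ll x(\log x)^{-C}$.

\item[(ii)] \emph{The large sieve} \cite[Thm.~7.13]{ik}. For complex
numbers $z_n$, with $\chi$ running over the primitive characters of
conductor at most $Q$,
$$
\sum_\chi\Big|\sum_{n\leq N}z_n\chi(n)\Big|^2
\leq(N+Q^2)\sum_{n\leq N}|z_n|^2.
$$

\item[(iii)] \emph{Smooth numbers} \cite[Thm.~III.5.1]{ten}. For
$x\geq y\geq2$, the number of positive integers $n\leq x$ with
$P^+(n)\leq y$ is $O\big(x\exp(-\frac{\log x}{2\log y})\big)$.

\item[(iv)] \emph{Selberg's formula} \cite[Thm.~7.17]{mv}. Fix
$0<\kappa\leq1$ and write $\zeta(s)^\kappa=\sum_n\rho_\kappa(n)n^{-s}$,
so that $0<\rho_\kappa(n)\leq1$. For $x\geq2$,
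$$
\sum_{n\leq x}\rho_\kappa(n)=\frac{x(\log x)^{\kappa-1}}{\Gamma(\kappa)}
\Big\{1+O\Big(\frac1{\log x}\Big)\Big\}.
$$
\end{itemize}

In the first lemma we apply the large sieve to a power of a character sum,
a standard device usually associated with Linnik.

\begin{lemma}\label{l:primes}
Let $V\leq x\leq P$, let $I\subset[1,x]$ be an interval, and put
$T(\chi)=\sum_{p\in I}\chi(p)$. Then
$$
\sum_{1\leq b,c\leq P}\ \sum_{\chi}|T(\chi)|\ll P^2xL^{-A},
$$
where $\chi$ runs over the real non-principal characters modulo $8bc$.
\end{lemma}

\begin{proof}
There are at most $4\tau(b)\tau(c)$ real characters modulo $8bc$.
Replacing each by the primitive character inducing it changes $T(\chi)$ by
$O(L)$. The total change is $O(P^2L^3)$, which is acceptable since
$x\geq V$.

For each $d$ there are at most two real primitive characters of conductor
$d$. If $d\mid8bc$, then $d/\gcd(d,8)=d_1d_2$ with $d_1\mid b$ and
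$d_2\mid c$, so this happens for at most $8\tau(d)P^2/d$ pairs $(b,c)$.
Since $\sum_{d\leq8P^2}\tau(d)^2/d\ll L^4$, Cauchy's inequality reduces
the lemma to the bound
\begin{equation}\label{eq:square}
\sum_\chi\frac{|T(\chi)|^2}{d}\ll x^2L^{-B},
\end{equation}
where $\chi$ now runs over the real primitive characters of conductor
$d\in(1,8P^2]$. As $\log x\geq\sqrt L$, the terms with $d\leq L^{B+2}$ are
covered by (i).

Cover the other conductors by $O(L)$ ranges $Q/2<d\leq Q$ with
$L^{B+2}<Q\leq8P^2$. Let $k\ll L$ be the least integer with $x^k\geq Q^2$.
We have $T(\chi)^k=\sum_{n\leq x^k}z_n\chi(n)$, with $0\leq z_n\leq k!$
and $\sum z_n\leq x^k$. So (ii) gives
$\sum_{\chi:\,d\leq Q}|T(\chi)|^{2k}\leq2\,k!\,x^{2k}$, and H\"older's
inequality yields
$$
\sum_{\chi:\,Q/2<d\leq Q}\frac{|T(\chi)|^2}d
\leq\frac2Q(2Q)^{1-1/k}(2\,k!\,x^{2k})^{1/k}\leq4kx^2Q^{-1/k}.
$$
If $k=1$, then $Q^{1/k}>L^{B+2}$. If $k\geq2$, then
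$Q^2>x^{k-1}\geq x^{k/2}$, whence $Q^{1/k}>V^{1/4}\gg L^{B+2}$. Each range
therefore contributes $O(x^2L^{-B-1})$, and \eqref{eq:square} follows.
\end{proof}

Let $S^*(P)$ consist of the triples in $S(P)$ such that each of $a,b,c$ has
a prime factor exceeding $V$, and no prime exceeding $V$ divides two of
them. By (iii),
\begin{equation}\label{eq:discard}
\#\big(S(P)\smallsetminus S^*(P)\big)
\ll P^3e^{-\sqrt L/2}+P^3\sum_{\ell>V}\ell^{-2}\ll P^3L^{-A}.
\end{equation}
For a triple in $S^*(P)$ we always write
$$
a=pa_0,\quad b=qb_0,\quad c=rc_0,\qquad\text{where}\quad
p=P^+(a),\quad q=P^+(b),\quad r=P^+(c).
$$
The primes $p,q,r$ are distinct and do not divide $2a_0b_0c_0$.

Let $U_\ell=\ZZ_\ell^*/(\ZZ_\ell^*)^2$, and for an integer $n\neq0$ let
$$
G(n)=\prod_{\ell\mid2n}U_\ell.
$$
This is the group $(\ZZ/8n\ZZ)^*$ modulo squares, and its characters are
the real Dirichlet characters modulo $8|n|$. A prime not dividing $2n$ is
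identified with its class in $G(n)$.

\begin{lemma}\label{l:average}
For each $(a_0,b,c)$ let $W_{a_0,b,c}:G(bc)\to[-1,1]$ be any function.
Then, uniformly in these functions,
$$
\sum_{(a,b,c)\in S^*(P)}W_{a_0,b,c}(p)
=\sum_{(a,b,c)\in S^*(P)}\EE\,W_{a_0,b,c}+O(P^3L^{-A}).
$$
The same holds for functions $W_{a,b_0,c}(q)$ on $G(ac)$, and for
functions $W_{a,b,c_0}(r)$ on $G(ab)$.
\end{lemma}

\begin{proof}
Fix a triple $(a_0,b,c)$ that occurs in the sum, so that $|a_0|\leq P/V$.
The primes $p$ occurring with it are exactly those that do not divide $bc$
and lie in the interval
$$
I(a_0)=\big(\max\{V,P^+(a_0)\},\,P/|a_0|\big].
$$
The function $W_{a_0,b,c}-\EE\,W_{a_0,b,c}$ is a linear combination of the
real non-principal characters $\chi$ modulo $8|bc|$, with coefficients in
$[-1,1]$. These characters vanish at the primes dividing $bc$. Since
$I(a_0)$ does not depend on $b$ or $c$, Lemma~\ref{l:primes} shows that
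the two sums differ by at most
$$
\sum_{1\leq|a_0|\leq P/V}\ \sum_{1\leq|b|,c\leq P}\ \sum_\chi
\Big|\sum_{p\in I(a_0)}\chi(p)\Big|
\ll\sum_{1\leq|a_0|\leq P}\frac{P^3}{|a_0|L^{A+1}}\ll P^3L^{-A}.
$$
The argument applies equally to $q$ and to $r$.
\end{proof}

The last lemma is a routine convolution estimate.

\begin{lemma}\label{l:mean}
Fix $\kappa_1,\kappa_2,\kappa_3\in(0,1]$, with sum $K$. For each $\ell$
let $g_\ell:\ZZ_{\geq0}^3\to[-1,1]$ be supported on $\{0,1\}^3$. Suppose
that, for odd $\ell$,
$$
g_\ell(0,0,0)=1,\quad g_\ell(1,0,0)=\kappa_1,\quad
g_\ell(0,1,0)=\kappa_2,\quad g_\ell(0,0,1)=\kappa_3.
$$
Put
$$
g(n_1,n_2,n_3)=\prod_\ell
g_\ell\big(v_\ell(n_1),v_\ell(n_2),v_\ell(n_3)\big),\qquad
D_\ell=\sum_{\alpha,\beta,\gamma}
\frac{g_\ell(\alpha,\beta,\gamma)}{\ell^{\alpha+\beta+\gamma}}.
$$
Then
$$
\sum_{1\leq n_1,n_2,n_3\leq P}g(n_1,n_2,n_3)
=\frac{P^3L^{K-3}}{\Gamma(\kappa_1)\Gamma(\kappa_2)\Gamma(\kappa_3)}
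\Big\{\prod_\ell\Big(1-\frac1\ell\Big)^KD_\ell+O\Big(\frac1L\Big)\Big\}.
$$
\end{lemma}

\begin{proof}
Write $g$ as the Dirichlet convolution on $\NN^3$ of
$\prod_i\rho_{\kappa_i}(n_i)$ with a function $e(\m)$. The Euler factor of
$e$ at $\ell$ is the power series
$$
\prod_{i=1}^3(1-X_i)^{\kappa_i}
\sum_{\alpha,\beta,\gamma}g_\ell(\alpha,\beta,\gamma)
X_1^\alpha X_2^\beta X_3^\gamma.
$$
Its coefficients are at most $8$ in absolute value. For odd $\ell$ it has
constant term $1$ and no linear terms. Hence
$$
\sum_{\m}\frac{|e(\m)|}{(m_1m_2m_3)^{3/4}}\ll1,\qquad
\sum_{\m}\frac{e(\m)}{m_1m_2m_3}
=\prod_\ell\Big(1-\frac1\ell\Big)^KD_\ell.
$$
Moreover, for all $m_i\geq1$,
$$
\sum_{n\leq P/m_i}\rho_{\kappa_i}(n)
=\frac{PL^{\kappa_i-1}}{\Gamma(\kappa_i)}
\Big\{\frac1{m_i}+O\Big(\frac1{m_i^{3/4}L}\Big)\Big\}.
$$
This follows from (iv) if $m_i\leq\sqrt P$. For larger $m_i$, both the sum
and the main term are $O(P/m_i)=O(P^{7/8}m_i^{-3/4})$. It remains to
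multiply these three estimates together and sum against $e(\m)$.
\end{proof}

\section{Study of $N_1(P)$ and $N_2(P)$}

Fix $j\in\{1,2\}$. For $\sigma=\pm1$ and $\alpha,\beta,\gamma\in\{0,1\}$,
introduce the local means
\begin{equation}\label{eq:g}
g^\sigma_\ell(\alpha,\beta,\gamma)=\EE_{\xi,\eta,\zeta\in U_\ell}\,
\phi_\ell\big(\ell^\alpha\xi,\ \ell^\beta\eta,\
\sigma(\ell^\gamma\zeta)^{j-1}\big),
\end{equation}
and extend them by zero to $\ZZ_{\geq0}^3$. By \eqref{eq:odd}, they satisfy
the hypotheses of Lemma~\ref{l:mean} with
$$
(\kappa_1,\kappa_2,\kappa_3)=(1/2,\,1/2,\,1/j).
$$
Let $g^\sigma$ and $D^\sigma_\ell$ be defined as in that lemma, and let
$M_j^\sigma(P)$ be the sum of $g^\sigma$ over $1\leq n_1,n_2,n_3\leq P$.

\begin{lemma}\label{l:main}
We have $N_j(P)=4M_j^+(P)+2M_j^-(P)+O(P^3L^{-A})$.
\end{lemma}

\begin{proof}
By \eqref{eq:discard} we may restrict the sum $N_j(P)$ to $S^*(P)$. For a
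triple in this set, let $R$ be the set of primes dividing $2a_0b_0c_0$,
and abbreviate $\phi_\ell(a,b,c^{j-1})$ to $\phi_\ell$. By \eqref{eq:odd},
$$
\Phi(a,b,c^{j-1})=\phi_p\phi_q\phi_r\prod_{\ell\in R}\phi_\ell,\qquad
\phi_p=\frac{1+(a,b)_p}2,\qquad\phi_q=\frac{1+(a,b)_q}2.
$$
If $\phi_p\neq0$, then $(a,b)_p=1$, and the product formula gives
$(a,b)_q=(a,b)_\infty\prod_{\ell\in R}(a,b)_\ell$. We substitute this into
$\phi_q$ and use \eqref{eq:twist}. Whether or not $\phi_p$ vanishes, we
obtain
\begin{equation}\label{eq:key}
\Phi(a,b,c^{j-1})=\phi_r\,\phi_p\,H(p,q,r),
\end{equation}
where $H=\frac12\big(H^++(a_0,b_0)_\infty H^-\big)$ and
$$
H^\sigma(\xi,\eta,\zeta)=\prod_{\ell\in R}
\phi_\ell\big(a_0\xi_\ell,\ b_0\eta_\ell,\ \sigma(c_0\zeta_\ell)^{j-1}\big)
\qquad\big(\xi,\eta,\zeta\in G(a_0b_0c_0)\big).
$$
The function $H$ is determined by $a_0,b_0,c_0$, and $|H|\leq1$. If $\ell$
is odd and two arguments of $\phi_\ell$ are units, then by \eqref{eq:odd}
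the third matters only through its valuation. Hence $H$ depends only on
the image of $(\xi,\eta,\zeta)$ in
$$
G(b_0c_0)\times G(a_0c_0)\times G(a_0b_0).
$$
We now sum \eqref{eq:key} over $S^*(P)$ and apply Lemma~\ref{l:average}
three times. Each application costs $O(P^3L^{-A})$.

\smallskip
\emph{The prime $r$.} Fix $a,b,c_0$. By quadratic reciprocity, $\leg ar$ is
$\leg rp$ times a real character of $r$ modulo $8|a_0|$, and $\leg br$ is
$\leg rq$ times a real character of $r$ modulo $8|b_0|$. So \eqref{eq:key}
is a function of the class of $r$ in
$$
G(ab)=U_p\times U_q\times G(a_0b_0).
$$
When the last component is fixed, the pair $\big(\leg ar,\leg br\big)$
takes each of its four values once, so $\phi_r$ has mean $1/j$ by
\eqref{eq:odd}. The factor $\phi_pH(p,q,r)$ depends only on that last
component. The summand may therefore be replaced by
$$
\frac1j\,\phi_p\,\EE_\zeta H(p,q,\zeta).
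$$

\emph{The prime $p$.} Fix $a_0,b,c$. Now
$\phi_p=\frac12\big(1+\leg bp\big)$, and $\leg bp$ is $\leg pq$ times a
real character of $p$ modulo $8|b_0|$. So the new summand is a function on
$G(bc)=U_q\times U_r\times G(b_0c_0)$. Only $\phi_p$ involves the component
$U_q$, and its mean over that component is $\frac12$. The summand becomes
$$
\frac1{2j}\,\EE_{\xi,\zeta}H(\xi,q,\zeta).
$$

\emph{The prime $q$.} Fix $a,b_0,c$. The summand is now a function on the
quotient $G(a_0c_0)$ of $G(ac)$, so it may be replaced by
\begin{equation}\label{eq:last}
\frac1{2j}\,\EE H=\frac1{4j}\big(\EE H^++(a,b)_\infty\,\EE H^-\big).
\end{equation}

The mean $\EE H^\sigma$ is the product over $\ell\in R$ of
$g_\ell^\sigma(v_\ell(a),v_\ell(b),v_\ell(c))$. The corresponding factors
at $p,q,r$ are $\frac12,\frac12,\frac1j$, and all others are $1$. Thus
\eqref{eq:last} equals
$$
g^+(|a|,|b|,c)+(a,b)_\infty\,g^-(|a|,|b|,c).
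$$
This is bounded, so \eqref{eq:discard} lets us extend the sum back to
$S(P)$. Finally, there are four choices for the signs of $a$ and $b$, and
the sum of $(a,b)_\infty$ over them is $2$.
\end{proof}

\section{Calculation of $\tau_1$ and $\tau_2$}

Fix a prime $\ell$. Put $t=1/\ell$ and $\delta=1/\#U_\ell$, so that
$\delta=\frac12$ for odd $\ell$ and $\delta=\frac14$ for $\ell=2$. If
$\one_\square$ is the indicator function of the squares in $\QQ_\ell^*$,
then
$$
\phi_\ell(a,b,c)=\one_\square(a)+\one_\square(b)
-2\,\one_\square(a)\one_\square(b)+\one_\square(ab)\,(b,c)_\ell.
$$
Taking the mean \eqref{eq:g} gives
$$
g^\sigma_\ell(\alpha,\beta,\gamma)=\delta\one_{\alpha=0}
+\delta\one_{\beta=0}-2\delta^2\one_{\alpha=\beta=0}
+\delta\one_{\alpha=\beta}\,\theta(\beta,\gamma),
$$
where $\theta(\beta,\gamma)=\EE_{\eta,\zeta}
\big(\ell^\beta\eta,\sigma(\ell^\gamma\zeta)^{j-1}\big)_\ell$. Hence
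\begin{equation}\label{eq:D}
D_\ell^\sigma=2\delta(1+t)(1+t-\delta)
+\delta\sum_{\beta,\gamma\in\{0,1\}}\theta(\beta,\gamma)\,t^{2\beta+\gamma}.
\end{equation}

Suppose first that $j=1$. If $\sigma=1$, then $\theta=1$. If $\sigma=-1$,
then $\theta=\leg{-1}\ell^\beta$ for odd $\ell$, and $\theta=0$ for
$\ell=2$. So \eqref{eq:D} gives
$$
\frac{D^\sigma_\ell}{(1+t)^2}=
\begin{cases}
1+\leg\sigma\ell\frac1{2\ell(\ell+1)},&\text{if $\ell>2$,}\\[2pt]
5/8,&\text{if $\ell=2$ and $\sigma=1$,}\\
5/12,&\text{if $\ell=2$ and $\sigma=-1$.}
\end{cases}
$$
We apply Lemma~\ref{l:mean} with $K=2$, using $\Gamma(\frac12)^2=\pi$ and
$\prod_\ell(1-\ell^{-2})^2=36/\pi^4$. Since $4\cdot36\cdot\frac58=90$ and
$2\cdot36\cdot\frac5{12}=30$, Lemma~\ref{l:main} yields
\begin{equation}\label{eq:N1}
N_1(P)=\frac{2\tau_1P^3}{L}+O\Big(\frac{P^3}{L^2}\Big).
\end{equation}

Now suppose that $j=2$. The sign $\sigma$ can be absorbed into $\zeta$.
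The mean over $\zeta$ vanishes unless the character
$(\ell^\beta\eta,\cdot)_\ell$ is trivial on units. This happens exactly
when $\beta=0$ and $\eta\in\{1,\eta_0\}$, where $\eta_0$ is the class of a
non-residue for odd $\ell$, and the class of $5$ for $\ell=2$. As
$(\eta_0,\ell)_\ell=-1$, we get
$\theta(\beta,\gamma)=\delta\one_{\beta=0}(1+(-1)^\gamma)$. So
\eqref{eq:D} gives
$$
D_\ell^\sigma=2\delta(1+t)^2-2\delta^2t
=\Big(1+\frac{3t}2+t^2\Big)\times
\begin{cases}
1,&\text{if $\ell>2$,}\\
17/32,&\text{if $\ell=2$.}
\end{cases}
$$
We apply Lemma~\ref{l:mean} with $K=\frac32$, and write
$(1-t)^{3/2}=(1-t^2)(1-t)^{1/2}/(1+t)$. Since
$$
(4+2)\cdot\frac{17}{32}\cdot\frac1{\pi^{3/2}}\cdot\frac6{\pi^2}
=\frac{153}{8\pi^{7/2}},
$$
Lemma~\ref{l:main} yields
\begin{equation}\label{eq:N2}
N_2(P)=\frac{2\tau_2P^3}{L^{3/2}}+O\Big(\frac{P^3}{L^{5/2}}\Big).
\end{equation}
Theorem~\ref{main} follows from \eqref{eq:NBr}, \eqref{eq:N1} and
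\eqref{eq:N2}. \qed

\end{document}
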